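\documentclass{amsart}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M'}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\G}{\Gamma}
\newcommand{\Gt}{\Gamma_\tau}
\newcommand{\iy}{\infty}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Prym Varieties and the Volterra Lattice]
  {Hyperelliptic Prym Varieties and the Volterra Lattice
   without Painlev\'e Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Fernandes and Vanhaecke that the
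periodic Volterra lattice
$$\dot a_k=a_k(a_{k-1}-a_{k+1}),\qquad k\in\Z/n,$$
is algebraic completely integrable, each component of its general fiber being
a hyperelliptic Prym variety minus $n$ translates of the theta divisor. The
missing divisor is read off from Euclidean division. The same division
formulas give the Poisson morphisms from the Toda and Volterra lattices to the
Mumford and Prym systems.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main results of
Fernandes and Vanhaecke \cite{FV}, which relate four algebraic completely
integrable (a.c.i.) systems. Here a family of integrals in involution is called
\emph{a.c.i.} if each component of its general fiber is an affine part of an
Abelian variety, on which the Hamiltonian vector fields of the integrals are
translation invariant and span the tangent spaces. The spanning condition
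includes Liouville integrability. A \emph{morphism} of integrable systems is a
Poisson map which pulls integrals back to functions of the integrals.

Two of the four systems are classical: the even Mumford system and the periodic
Toda lattice. Each carries an involution. The fixed points of the first form
the \emph{hyperelliptic Prym system} of \cite{FV}. Those of the second form the
periodic Volterra lattice
\begin{equation}\label{KM}
  \dot a_k=a_k(a_{k-1}-a_{k+1}),\qquad k\in\Z/n,\qquad a_1\cdots a_n=1,
\end{equation}
also called the \emph{KM system}, after Kac and van Moerbeke \cite{KM}.
Throughout, $n\geq3$. The results to be proved are the following.

\begin{thm}[Fernandes--Vanhaecke]\label{main}
Let $\cT$ and $\cK$ be the phase spaces of the $n$-periodic Toda and KM
systems, $\cM$ that of the even Mumford system of genus $n-1$, and
$\cP\subset\cM$ that of the hyperelliptic Prym system.
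\begin{enumerate}
\item[(a)] These are a.c.i.\ systems, and they fit in a commutative diagram
\[
\xymatrix{\cT\ar[r]^{\Phi}&\cM\\ \cK\ar[r]_{\Phi}\ar[u]&\cP\ar[u]}
\]
The horizontal arrows are injective morphisms, the upper one for a pencil of
brackets. The vertical arrows are inclusions of fixed loci of Poisson
involutions, with the brackets given by Dirac reduction.
\item[(b)] The general fiber of the KM system has one component for odd $n$ and
two isomorphic components for even $n$. Each is the complement of $n$ distinct
translates of the theta divisor in a hyperelliptic Prym variety, which is also
a hyperelliptic Jacobian.
\end{enumerate}
\end{thm}

In \cite{FV} the divisor in (b) is found by Painlev\'e analysis. One classifies
the leading terms of all Laurent solutions of (\ref{KM}), computes the spectra
of their Kowalevski matrices, and applies the correspondence between principal
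balances and divisors of \cite{AvM1}. We replace all this by the following
observation. The shift $k\mapsto k+1$ is a step of Euclid's algorithm, and it
acts on the Jacobian as translation by a point of order $n$. A point comes from
the lattice exactly when its whole orbit stays in the fiber of the Mumford
system. On the Prym variety that fiber omits three \emph{consecutive} members
$Z^{-1},Z^0,Z^1$ of an $n$-periodic sequence of theta divisors. Hence the KM
fiber omits all $n$ of them. This argument works for every smooth spectral
curve and for both parities of $n$.

Part (a) rests in \cite{FV} on a direct check of the Jacobi identity and on a
long computation, omitted there, showing that $\Phi$ is Poisson. We choose
coordinates in which the bracket is given by one formula, and we obtain that
formula from a $2\times2$ matrix identity. No result of \cite{FV} is used. We
take as known only the Toda brackets, two textbook facts on curves, and the
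classical description of the Mumford system (Theorem \ref{mumford}).

The paper is organized as follows. Section 2 locates the three theta divisors
on the Prym variety. Section 3 treats the Mumford and Prym systems, and Section
4 the map $\Phi$. The theorem is proved in Section 5, and the case $n=5$ is
worked out in Section 6. Paragraphs \ref{ham} and \ref{poisson} are needed only
for (a).

We close with the origin of the ingredients. The map $\Phi$, the Prym systems
and the brackets of Proposition \ref{bracket} are those of \cite{FV}. The
identification of the Prym variety with a Jacobian is due to Mumford
\cite{Mum2} and Dalaljan \cite{Dal}, and the three divisors appear in
\cite{FV}. That a continued fraction step is a translation goes back to Adams
and Razar \cite{AR}; our formulas for it are essentially those of van der
Poorten \cite{vdP} and Hone \cite{Hone}. Hone, Roberts and Vanhaecke \cite{HRV}
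develop a Stieltjes version for the infinite Volterra lattice, with fibers that
omit three theta divisors. The description of the Toda fibers is classical
\cite{vMM,AvM2}, and we reprove it in the form that we need. Zero curvature
equations and separated variables are standard tools \cite{FT,FM}. Invariant
divisors were used for the KM system by Veselov and Pensko\"\i\ \cite{VP}, and
Inoue \cite{Ino} gave another proof of its algebraic integrability, by
separation of variables. What we add is the orbit argument for (b) and the
shorter route to (a).

\section{Hyperelliptic Prym varieties}

In this section we intersect the Prym variety with the affine part of the
Jacobian that occurs in the Mumford system. A divisor and its class are denoted
by the same letter.

\subsection{Admissible divisors}
Let $f$ be a monic polynomial of degree $2n$ with simple roots, and let $\G$ be
the compact Riemann surface $y^2=f(x)$. It has genus $n-1$, hyperelliptic
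involution $\imath$, and two points $\iy_\pm$ over $x=\iy$. We put
\[\delta=\iy_+-\iy_-.\]
The fibers $P+\imath P$ of $x$ are all linearly equivalent. We use two standard
facts. The first follows from Riemann--Roch; for the second see
\cite[Ch.~11]{BL}.
\begin{enumerate}
\item[(F1)] An effective divisor on $\G$ of degree at most $n-1$ which contains
no fiber of $x$ is the only effective divisor in its class.
\item[(F2)] On a curve of genus $g\geq1$ every class of degree $g$ is
effective. The effective classes of degree $g-1$ form the theta divisor
$\theta\subset\Pic^{g-1}$, which is preserved by no non-zero translation.
\end{enumerate}
Call an effective divisor of degree $n-1$ \emph{admissible} if it contains
neither of $\iy_\pm$ and no fiber of $x$. Let $U\subset\Pic^{n-1}(\G)$ be the
set of classes of admissible divisors. By (F1), an effective divisor of degree
$n-1$ has its class in $U$ if and only if it is admissible.

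\subsection{The Prym variety and three theta divisors}
Suppose now that $f(x)=F(x^2)$ is even. Then $f(0)\neq0$, so there are two
points $O$ and $\imath O$ over $x=0$. The involution
\[\tau(x,y)=(-x,(-1)^ny)\]
fixes $\iy_\pm$. It fixes $O$ and $\imath O$ for even $n$ and exchanges them
for odd $n$. The quotient $\pi:\G\to\Gt$ is the hyperelliptic curve $Y^2=zF(z)$
($n$ odd) or $Y^2=F(z)$ ($n$ even), where $z=x^2$. Its genus is
$g=\lfloor(n-1)/2\rfloor$. Put $\sigma=\imath\tau$. Since $\imath$ acts as $-1$
on $\Jac(\G)$, the Prym variety of $\sigma$ is
\[\Prym:=(1-\sigma)\Jac(\G)=(1+\tau)\Jac(\G)=\pi^*\Jac(\Gt).\]

To treat both parities together, define a set of divisors
\[\cR=\{0\}\quad(n\text{ odd}),\qquad \cR=\{O,\imath O\}\quad(n\text{ even}).\]
Every $\tau$-invariant admissible divisor has the form $\pi^*E+R$, with $E$
effective of degree $g$ and $R\in\cR$. For $R\in\cR$, let $A_R$ be the image of
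\[j_R:\Pic^g(\Gt)\to\Pic^{n-1}(\G),\qquad E\mapsto\pi^*E+R.\]
It is a translate of $\Prym$. With $\theta$ the theta divisor of $\Gt$, put
\begin{equation}\label{Z}
  Z_R=\pi^*\theta+\iy_++\iy_-+\imath R.
\end{equation}

\begin{prp}\label{three}
The map $j_R$ is an isomorphism onto $A_R$, so $\Prym\cong\Jac(\Gt)$. The
classes of the $\tau$-invariant admissible divisors form the disjoint union of
the sets $A_R\cap U$. Moreover $A_R=A_{\imath R}\pm\delta$, and
\begin{equation}\label{eq:three}
  A_R\setminus U=(Z_{\imath R}-\delta)\cup Z_R\cup(Z_{\imath R}+\delta)
\end{equation}
is a union of three distinct translates of the theta divisor.
\end{prp}

\begin{proof}
Put $q_\pm=\pi(\iy_\pm)$. Let $o$ be $\pi(O)$ for odd $n$ and $\pi(\imath R)$
for even $n$. In both cases $\pi^*o+R=O+\imath O+\imath R$.

Let $E$ be effective of degree $g$. The divisor $\pi^*E+R$ contains $\iy_\pm$
exactly when $E$ contains $q_\pm$, and it contains $O+\imath O$ exactly when
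$E$ contains $o$. If it contains the fiber of $x$ over some $c\neq0$, then it
also contains the fiber over $-c$. In that case $E$ contains a fiber of $z$,
which is equivalent to $q_++q_-$. Therefore
\[j_R^{-1}(A_R\setminus U)=(\theta+q_-)\cup(\theta+o)\cup(\theta+q_+).\]
These three translates are distinct by (F2). Their images are
\[j_R(\theta+o)=Z_R,\qquad
  j_R(\theta+q_\pm)=\pi^*\theta+2\iy_\pm+R=Z_{\imath R}\pm\delta,\]
which proves (\ref{eq:three}). It also shows that the cosets $A_R$ and
$A_{\imath R}\pm\delta$ of $\Prym$ meet, so they are equal.

By (F1), a class in $A_R\cap U$ determines the divisor $\pi^*E+R$, hence both
$E$ and $R$. This gives the disjoint union. It also shows that some fiber of
$j_R$ is a single point. All fibers are cosets of $\ker\pi^*$, so the
homomorphism $\pi^*$ is injective, and $j_R$ is an isomorphism onto its image.
\end{proof}

\section{The Mumford and Prym systems}

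In this section we recall the even Mumford system, pass to the fixed points of
its involution, and construct the brackets that appear in Theorem \ref{main}.

\subsection{Phase spaces and fibers}
Let $\cM\cong\C^{3n-1}$ be the space of triples of polynomials $(u,v,w)$, with
$u$ and $w$ monic of degrees $n-1$ and $n+1$, and $\deg v\leq n-2$. Its
momentum map is $H=uw+v^2$. We write
\[\omega(x,s)=\frac{u(x)v(s)-v(x)u(s)}{x-s}.\]
The next theorem is due to Mumford \cite[Ch.~IIIa]{Mum1} for curves of odd
degree and to Vanhaecke \cite{Van1}, \cite[Ch.~VI]{Van2} in the present case.

\begin{thm}\label{mumford}
If $f$ has simple roots, then sending $(u,v,w)$ to the divisor
$\{u(x)=0,\ y=v(x)\}$ is an isomorphism from $H^{-1}(f)$ onto the open subset
$U$ of $\Pic^{n-1}(\G)$. There are polynomial vector fields $X_s$ on $\cM$,
depending polynomially on $s\in\C$, with $X_sH=0$ and $X_su(x)=2\omega(x,s)$.
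On each such fiber they are translation invariant and span the tangent spaces.
\end{thm}

The phase space $\cP$ of the hyperelliptic Prym system is the fixed locus of
\[\jmath(u,v,w)=\big((-1)^{n-1}u(-x),\ (-1)^nv(-x),\ (-1)^{n-1}w(-x)\big).\]
On $\cP$ the polynomial $H$ is even. If $f$ is even with simple roots, then
$\jmath$ acts on admissible divisors as $\tau$. So Proposition \ref{three}
gives
\begin{equation}\label{Pfiber}
  \cP\cap H^{-1}(f)=\bigsqcup_{R\in\cR}A_R\cap U.
\end{equation}
Thus every hyperelliptic Prym variety, less three theta divisors, is a
component of a fiber of a Prym system.

\subsection{Hamiltonian structure}\label{ham}
Write $H=p^2+r$, with $p$ monic of degree $n$ and $\deg r<n$. This is an
invertible polynomial change of the integrals. Fix
$\varphi(x)=\varphi_1x+\varphi_0\neq0$.

\begin{prp}\label{bracket}
There is a unique Poisson bracket on $\cM$ for which the coefficients of $r$
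are Casimirs and
\begin{equation}\label{br}
  \{u(x),u(s)\}=\{p(x),p(s)\}=0,\qquad \{u(x),p(s)\}=\varphi(s)\omega(x,s).
\end{equation}
It satisfies $\{\cdot\,,p(s)\}=\frac12\varphi(s)X_s$. For $\varphi=x$ it is
preserved by $\jmath$.
\end{prp}

\begin{proof}
Where $u$ and $v$ are coprime, the $3n-1$ coefficients of $u,p,r$ are local
coordinates. Indeed, $du=dH=0$ gives $u\,dw=-2v\,dv$, so $u$ divides $dv$, and
$dv=dw=0$. Since $\omega$ has degree at most $n-2$ in each variable, the stated
conditions define a unique rational bivector field. The vector fields
$\{\cdot\,,p(s)\}$ and $\frac12\varphi(s)X_s$ agree on $u,p,r$, so they are
equal. For $\varphi=x$ the conditions are $\jmath$-invariant, because $\jmath$
turns $p(x)$, $r(x)$, $\omega(x,s)$ into $(-1)^np(-x)$, $r(-x)$,
$\omega(-x,-s)$.

For the Jacobi identity we work near a general point. Let $x_i$ be the roots of
$u$, and put $y_i=v(x_i)$, $z_i=p(x_i)$ and
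$\ell_i(s)=u(s)/((s-x_i)u'(x_i))$. Differentiating $u(x_i)=0$ gives
\[\{x_i,p(s)\}=-\varphi(s)y_i\ell_i(s).\]
Hence there is one more Casimir $c$: the value of $p$ at the root of $\varphi$,
or its coefficient of $x^{n-1}$ if $\varphi$ is constant. Since
$\ell_i(x_j)=\delta_{ij}$, the only non-zero brackets among the coordinates
$x_i,z_i,r,c$ are
\[\{x_i,z_i\}=-\varphi(x_i)y_i,\qquad\text{where } y_i^2=z_i^2+r(x_i).\]
This is a product of brackets on planes, so it satisfies the Jacobi identity.

It remains to see that the bracket is polynomial. Among the $x_i$ and $y_j$ the
only non-zero brackets are $\{x_i,y_i\}=-\varphi(x_i)z_i$. From
$\partial v/\partial y_i=\ell_i$ and $\partial v/\partial x_i=-v'(x_i)\ell_i$
we get $\{v(x),v(s)\}=0$ and
\[\{u(x),v(s)\}=\sum_i\varphi(x_i)z_i\frac{u(x)}{x-x_i}\,\ell_i(s).\]
The last sum is the remainder of $\varphi(s)p(s)\frac{u(x)-u(s)}{x-s}$ modulo
$u(s)$. So all brackets among the coefficients of $u,v,p,r$ are polynomial.
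These coefficients generate the ring of $\cM$, since $w=(p^2+r-v^2)/u$ and $u$
is monic.
\end{proof}

The following form of Dirac reduction is well known; compare
\cite[\S3.3]{FV}.

\begin{lma}\label{dirac}
Let $\jmath$ be a Poisson involution of a smooth affine Poisson variety, with
fixed locus $N$.
\begin{enumerate}
\item[(i)] There is a unique bracket on $N$ for which restriction of invariant
functions preserves brackets. Equivariant Poisson maps restrict to Poisson maps
of the fixed loci.
\item[(ii)] Let $V$ be a $\jmath$-stable vector space of functions in
involution. Let $W$ be a smooth $\jmath$-stable level set of $V$, whose tangent
spaces are spanned by the Hamiltonian fields of $V$. Then $V|_N$ is in
involution, its Hamiltonian fields are restrictions of those of $V$, and they
span the tangent spaces of $W\cap N$.
\end{enumerate}
\end{lma}

\begin{proof}
By averaging, every function on $N$ has an invariant extension. The Hamiltonian
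field of an invariant function is invariant, hence tangent to $N$. So the
bracket of two invariant functions, restricted to $N$, depends only on their
restrictions. This gives (i). For (ii), a tangent vector to $W\cap N$ is an
invariant tangent vector to $W$. Write it as a value of the Hamiltonian field
of an element of $V$, and replace that element by its average.
\end{proof}

By Theorem \ref{mumford} and Proposition \ref{bracket}, $\cM$ is a.c.i.\ for
every $\varphi$. A general even $f$ has simple roots, so (\ref{Pfiber}) and
Lemma \ref{dirac} show that $\cP$ is a.c.i.\ for the reduction of the bracket
with $\varphi=x$.

The same reasoning applies to the linear brackets of the Mumford system
\cite{Van2}, which satisfy $\{u(x),u(s)\}=0$ and
$\{\cdot\,,H(s)\}=\psi(s)X_s$ with $\psi\neq0$ and $\deg\psi<n$. When $\psi$
has the parity of $n-1$ these formulas are $\jmath$-invariant, so $\cP$ is
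a.c.i.\ for the reduced linear brackets as well.

\section{From the Toda lattice to the Mumford system}

In this section we construct $\Phi$ from the monodromy matrix, find the image
of a fiber, and prove that $\Phi$ is Poisson.

\subsection{The monodromy matrix}
Let $\cT=\{(a,b)\in\C^{2n}\mid a_1\cdots a_n=1\}$, with indices in $\Z/n$. The
non-zero brackets of the Toda pencil are
\begin{align*}
  \{a_k,b_k\}&=a_k\varphi(b_k),&\{a_k,a_{k+1}\}&=-\varphi_1a_ka_{k+1},\\
  \{a_k,b_{k+1}\}&=-a_k\varphi(b_{k+1}),&\{b_k,b_{k+1}\}&=-\varphi_1a_k.
\end{align*}
For $\varphi=x$ the involution $\jmath(a,b)=(a,-b)$ is Poisson. Its fixed locus
is $\cK$, with reduced bracket $\{a_k,a_{k+1}\}=-a_ka_{k+1}$, and (\ref{KM}) is
the Hamiltonian field of $\sum a_k$. Put
\[T_k=\mat{x-b_k}{-a_{k-1}}10,\qquad M_k=T_kT_{k-1}\cdots T_{k-n+1}.\]
Since $M_kT_k=T_kM_{k-1}$, the trace $p(x)$ of $M_k$ does not depend on $k$. It
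is monic of degree $n$, and it is the momentum map of $\cT$ and of $\cK$. (The
usual Lax operator has characteristic polynomial $p(x)-h-h^{-1}$.) On $\cK$ we
have $p=x^n-(\sum a_k)x^{n-2}+\cdots$.

The top left entry $\Delta(i,j)$ of $T_j\cdots T_i$ is monic of degree $j-i+1$.
The second row of $T_k$ and the second column of $T_{k-n+1}$ show that
\begin{equation}\label{M}
  M_k=\mat{p+e_k}{-a_ku_{k+1}}{u_k}{-e_k},\qquad
  \begin{aligned}u_k&=\Delta(k+1,k+n-1),\\ e_k&=a_k\Delta(k+2,k+n-1).\end{aligned}
\end{equation}
The equation $\det M_k=1$ and the first column of $M_kT_k=T_kM_{k-1}$ read
\begin{align}
  e_k^2+pe_k+1&=a_ku_ku_{k+1},\label{R1}\\
  p+e_{k-1}+e_k&=(x-b_k)u_k,\label{R2}\\
  a_ku_{k+1}-a_{k-1}u_{k-1}&=(x-b_k)(e_k-e_{k-1}).\label{R3}
\end{align}

For any monic $p$ of degree $n$ we have $4(e^2+pe+1)=(p+2e)^2-(p^2-4)$.
Therefore the division
\begin{equation}\label{division}
  p+2e=(x-b)u+v
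\end{equation}
identifies $H^{-1}(p^2-4)$ with the variety of \emph{pairs} $(u,e)$, where $u$
is monic of degree $n-1$, $\deg e\leq n-2$, and $u$ divides $e^2+pe+1$. Define
$\Phi(a,b)\in\cM$ to be the triple that corresponds to the pair $(u_0,e_0)$.
Explicitly,
\[u=u_0,\qquad v=e_0-e_{-1},\qquad w=(p^2-4-v^2)/u.\]
Up to the sign of $v$, this is the map of \cite{FV}. It pulls the polynomials
$p$ and $r$ of Paragraph \ref{ham} back to $p$ and $-4$.

The map $\Phi$ is injective. Indeed, $\Phi(a,b)$ determines $p$, $u_0$ and
$e_0$; then (\ref{R1}) gives $a_0$ and $u_1$, (\ref{R2}) gives $b_1$ and $e_1$,
and so on. It also commutes with $\jmath$, because changing the sign of $b$
replaces $T_k(x)$ by $-ST_k(-x)S$, where $S=\diag(1,-1)$. Consequently
\begin{equation}\label{cartesian}
  \cK=\Phi^{-1}(\cP).
\end{equation}

\subsection{The shift as a translation}
Fix $p$ such that $f=p^2-4$ has simple roots. On $\G$ the function $h=(p-y)/2$
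satisfies $h^2-ph+1=0$, and $\imath^*h=p-h=1/h$. Label the points at infinity
so that $h\sim x^n$ at $\iy_+$. Then $\dv h=-n\delta$, so $n\delta\sim0$. The
admissible divisor of a pair $(u,e)$ is $\{u=0,\ h=-e\}$.

\begin{lma}\label{step}
Let $D\in U$ have the pair $(u,e)$, and let $a$ be the coefficient of $x^{n-2}$
in $e$. Then $D-\delta\in U$ if and only if $a\neq0$. In that case the pair
$(u',e')$ of $D-\delta$ is determined by
\[e^2+pe+1=auu',\qquad p+e+e'=(x-b')u'\quad(b'\in\C).\]
\end{lma}

\begin{proof}
The finite zeros of $h+e$ form the divisor $\{e^2+pe+1=0,\ h=-e\}$, which
contains $D$. At $\iy_+$ this function has a pole of order $n$, and at $\iy_-$
it equals $ax^{n-2}+O(x^{n-3})$. Hence
\begin{equation}\label{divh}
  \dv(h+e)=D+\imath D'-n\iy_+-(n-2)\iy_-,
\end{equation}
with $D'$ effective of degree $n-1$. Since $D'+\imath D'\sim(n-1)(\iy_++\iy_-)$,
we get $D'\sim D-\delta$. If $a=0$, then $D'$ contains $\iy_+$, so its class is
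not in $U$. If $a\neq0$, then $u'=(e^2+pe+1)/(au)$ is monic of degree $n-1$,
and $\imath D'=\{u'=0,\ h=-e\}$. Thus $D'=\{u'=0,\ h=p+e\}$. This is the
divisor of the pair $(u',e')$, where $e'$ is the remainder of $-p-e$ modulo
$u'$.
\end{proof}

\begin{prp}\label{toda}
The map $\Phi$ is an isomorphism from the fiber of $\cT$ over $p$ onto
\[U^\circ=\{D\in\Pic^{n-1}(\G)\mid D-k\delta\in U\text{ for all }k\in\Z/n\}.\]
\end{prp}

\begin{proof}
Let $(a,b)$ lie in the fiber, and let $D=\Phi(a,b)$. By (\ref{R1}), (\ref{R2})
and the lemma, $(u_k,e_k)$ is the pair of $D-k\delta$. So $D\in U^\circ$.

Conversely, let $D\in U^\circ$. Let $D_k$ be the admissible divisor in the
class $D-k\delta$, and $(u_k,e_k)$ its pair. The lemma provides $a_k$ and $b_k$
satisfying (\ref{R1}) and (\ref{R2}). They are $n$-periodic and are regular
functions of $D$, and for $D=\Phi(a,b)$ they give back $(a,b)$. We must show
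that they always define a point of the fiber that is mapped to $D$.

Put $\phi_k=(h+e_k)/u_k$. By (\ref{divh}),
$\dv\phi_k=\imath D_{k+1}-\imath D_k-\delta$. So $\phi_0\cdots\phi_{n-1}$ has
the same divisor as $h$, and the same leading term $x^n$ at $\iy_+$. It
therefore equals $h$. Next, (\ref{R2}) and (\ref{R1}) give
\[\phi_{k-1}(x-b_k-\phi_k)
  =\frac{(h+e_{k-1})(p-h+e_{k-1})}{u_{k-1}u_k}=a_{k-1},\]
that is, $T_k\binom{\phi_{k-1}}1=\phi_{k-1}\binom{\phi_k}1$. Hence
\[T_n\cdots T_1\binom{\phi_0}1=h\binom{\phi_0}1.\]
The matrix $T_n\cdots T_1$ has entries in $\C[x]$, so its eigenvalues are $h$
and $\imath^*h=1/h$. It thus has determinant $1$ and trace $p$, which says that
$(a,b)$ is in the fiber. Finally, $h=u_0\phi_0-e_0$ and $\phi_0\notin\C(x)$, so
the second row of the matrix is $(u_0,-e_0)$. This says that $\Phi(a,b)=D$.
\end{proof}

\subsection{The Poisson property}\label{poisson}

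\begin{prp}\label{phi}
For each $\varphi$, the map $\Phi:\cT\to\cM$ is Poisson.
\end{prp}

\begin{proof}
We first prove (\ref{br}) on $\cT$. In $M_k$ the variable $b_k$ occurs only in
the first factor and $a_k$ only in the last. Hence
$\partial p/\partial b_k=-u_k$ and $a_k\,\partial p/\partial a_k=-e_k$. Denote
$\{\cdot\,,p(s)\}$ by a dot. With all polynomials evaluated at $s$, the chain
rule gives
\begin{align*}
  \dot a_k&=a_k\big(\varphi(b_{k+1})u_{k+1}-\varphi(b_k)u_k
     +\varphi_1(e_{k+1}-e_{k-1})\big)=\varphi(s)a_k(u_{k+1}-u_k),\\
  \dot b_k&=\varphi(b_k)(e_k-e_{k-1})+\varphi_1(a_ku_{k+1}-a_{k-1}u_{k-1})
     =\varphi(s)(e_k-e_{k-1}),
\end{align*}
where we used (\ref{R2}) in the first line and (\ref{R3}) in the second. Put
\[N_k=\frac{M_k(s)}{x-s}-\diag(0,u_k(s)).\]
From $T_k(x)=T_k(s)+\diag(x-s,0)$ and $M_k(s)T_k(s)=T_k(s)M_{k-1}(s)$ we find
\[N_kT_k-T_kN_{k-1}=\mat{e_k-e_{k-1}}{a_{k-1}(u_k-u_{k-1})}00\bigg|_{s}.\]
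So $\dot T_k=\varphi(s)(T_kN_{k-1}-N_kT_k)$, and therefore
$\dot M_0=\varphi(s)[M_0,N_0]$. The trace of this equation is
$\{p(x),p(s)\}=0$. Its lower left entry, simplified by (\ref{division}), is
\begin{align*}
  \{u(x),p(s)\}&=\varphi(s)\left(\frac{u(x)(p+2e_0)(s)-u(s)(p+2e_0)(x)}{x-s}
    +u(x)u(s)\right)\\ &=\varphi(s)\omega(x,s).
\end{align*}
Now differentiate this identity with respect to $b_0$. The polynomial $u$ does
not involve $a_{-1}$, $a_0$ or $b_0$, so its Hamiltonian field does not involve
$b_0$. Neither does $v$, while $\partial p/\partial b_0=-u$. The result is
$\{u(x),u(s)\}=0$.

Thus $\Phi$ preserves the brackets among $u,p,r$, which are local coordinates
on $\cM$ wherever $u$ and $v$ are coprime. That condition holds on a non-empty
open subset of $\cT$, by Proposition \ref{toda}, since a general divisor
contains no Weierstrass point. As $\cT$ is irreducible, $\Phi$ is Poisson.
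\end{proof}

\section{The fibers of the KM system}

We now combine Propositions \ref{three} and \ref{toda}. On $\cK$ the polynomial
$p$ has the parity of $n$, so $f=p^2-4$ is even.

\begin{thm}\label{fiber}
Let $p$ be monic of degree $n$, with the parity of $n$, and suppose that
$p^2-4$ has simple roots. Then $\Phi$ is an isomorphism from the fiber of $\cK$
over $p$ onto
\[\bigsqcup_{R\in\cR}\Big(A_R\setminus\bigcup_{k\in\Z/n}Z_R^k\Big),\qquad
  Z_R^k=Z_{\imath^kR}+k\delta.\]
The $Z_R^k$ are $n$ distinct translates of the theta divisor of
$A_R\cong\Prym\cong\Jac(\Gt)$. For even $n$, translation by $\delta$ exchanges
the two components.
\end{thm}

\begin{proof}
By Proposition \ref{toda}, (\ref{cartesian}) and (\ref{Pfiber}), the fiber is
the disjoint union of the sets $A_R\cap U^\circ$. Translation by $\delta$
preserves $U^\circ$ and sends $A_R$ to $A_{\imath R}$. This proves the last
assertion, and it shows that $Z^k_R$ is a translate of the theta divisor in
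$A_R$. It depends only on $k$ modulo $n$, because $n\delta\sim0$ and
$\imath^nR=R$.

Let $D\in A_R$. Applying (\ref{eq:three}) to $D-k\delta\in A_{\imath^kR}$, we
get
\[D-k\delta\notin U\iff D\in Z_R^{k-1}\cup Z_R^k\cup Z_R^{k+1}.\]
Hence $A_R\cap U^\circ$ is the complement of the union of the $Z_R^k$.

Suppose that two of them coincide, say $Z_R^k=Z_R^{k+m}$ with $0<m\leq n/2$. By
(\ref{Z}) and (F2), we then have $m\iy_++R'\sim m\iy_-+R''$ for some
$R',R''\in\cR$. These are distinct effective divisors of degree at most $n-1$,
and they contain no fiber of $x$. This contradicts (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Among the monic polynomials of degree $n$ with the parity of $n$, the
hypothesis of Theorem \ref{fiber} defines a Zariski open set, which contains
$x^n$. The fibers over this set are non-empty, so they are the general fibers
of $\cK$. This proves (b).

The diagram in (a) exists by (\ref{cartesian}). The upper arrow is injective,
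is Poisson by Proposition \ref{phi}, and satisfies $H\circ\Phi=p^2-4$. So it is
a morphism for every $\varphi$. For $\varphi=x$ both involutions are Poisson,
and Lemma \ref{dirac}(i) shows that the lower arrow is a morphism for the
reduced brackets.

We saw in Paragraph \ref{ham} that $\cM$ and $\cP$ are a.c.i. The map $\Phi$
identifies a general fiber of $\cT$ with $U^\circ$, and it sends
$\{\cdot\,,p(s)\}$ to $\frac12\varphi(s)X_s$. So $\cT$ is a.c.i.\ by Theorem
\ref{mumford}. By Lemma \ref{dirac}(ii), the Hamiltonian fields of the
integrals of $\cK$ are restrictions of these translation invariant fields, and
they span the tangent spaces of the fibers of Theorem \ref{fiber}. So $\cK$ is
a.c.i.\ too.
\end{proof}

\section{Example: $n=5$}

We recover the configuration that is found in \cite[\S6]{FV} from an embedding
in $\mathbb P^8$. Here $p=x^5-Kx^3+Lx$, with $K=\sum a_k$ and
$L=\sum a_ka_{k+2}$, and $\Gt$ is the genus two curve
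\[Y^2=z^2(z^2-Kz+L)^2-4z.\]
The point $o$ is a Weierstrass point. The class $\varepsilon=q_+-o\sim o-q_-$
has order $5$, since $\pi^*\varepsilon\sim\delta$. The fiber is the complement
in $\Pic^2(\Gt)$ of the five curves $Z^k=\theta+o+k\varepsilon$.

Put $P_k=2o+k\varepsilon$. Since $P_{\pm1}\sim o+q_\pm$, the curve $Z^0$ passes
through $P_{-1},P_0,P_1$, and so $Z^k$ passes through $P_{k-1},P_k,P_{k+1}$.
Two translates of $\theta$ have intersection number $2$. Hence $Z^k$ and
$Z^{k+1}$ meet exactly at $P_k$ and $P_{k+1}$. The curves
$Z^{\pm1}=\theta+q_\pm$ have only the canonical class $q_++q_-\sim P_0$ in
common, because every other class of degree $2$ contains a single effective
divisor. Hence $Z^{k-1}$ and $Z^{k+1}$ are tangent at $P_k$. The five curves
and the five points form a $5_3$ configuration.

\end{document}
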